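\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\hU}{\widehat U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{A Lefschetz theorem for differentials with fixed residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space of meromorphic differentials on the Riemann sphere with $m$ zeros and $n$ poles of prescribed orders and with prescribed residues. For arbitrary orders and arbitrary residues, we prove that this space has the same homotopy groups as an explicit abelian cover of the ambient stratum in all degrees below $m-S$, where $S$ is the largest number of zero-sum parts into which the residues can be divided. As a bound in terms of $m-S$ this is optimal. In this range we determine the connected components, the fundamental group, and the cohomology of isoresidual fibers, and hence of many genus zero Hurwitz spaces.
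\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a tuple $\mu=(a_1,\ldots,a_m,-b_1,\ldots,-b_n)$ with sum $-2$, where $m\geq 1$, $n\geq 2$, and all $a_i$ and $b_j$ are positive integers. Let $\cH=\cH(\mu)$ be the moduli space of differentials $\omega$ on $\PP^1$ with labeled zeros and poles such that
$$ {\rm div}(\omega)=a_1z_1+\cdots+a_mz_m-b_1p_1-\cdots-b_np_n. $$
Taking residues defines a map $\res\colon \cH\to U$, where
$$ U=\{(r_1,\ldots,r_n)\in\CC^n \mid r_1+\cdots+r_n=0,\ r_j\neq 0 \text{ if } b_j=1\}. $$
For $\rho\in U$, the \emph{isoresidual fiber} $F_\rho=\res^{-1}(\rho)$ is a smooth affine variety of dimension $m-1$, possibly empty. What is its topology, and how does the answer depend on $\rho$?

For $I\subset\{1,\ldots,n\}$ write $r_I=\sum_{j\in I}r_j$ and $b_I=\sum_{j\in I}b_j$. Following \cite{CP}, an equation $r_I=0$ with $I$ nonempty and proper is called a partial sum vanishing, and $\rho$ is called general if it satisfies none. We measure how special $\rho$ is by
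\begin{equation}
\label{eqn:S}
S=S(\rho)=\max\{s \mid \{1,\ldots,n\}=J_1\sqcup\cdots\sqcup J_s,\ J_l\neq\emptyset,\ r_{J_l}=0 \text{ for all } l\}.
\end{equation}
Thus $S=1$ exactly when $\rho$ is general. The following results are known.

\begin{thm}[\cite{GT2, CP, CGPT, CMST}]
\label{thm:known}
\begin{enumerate}
\item[{\rm (i)}] For $m=1$ the set $F_\rho$ is finite. It has $a_1!/(a_1-n+2)!$ elements if $\rho$ is general \cite{GT2}. For arbitrary $\rho$ its cardinality is an explicit alternating sum over the partitions in \eqref{eqn:S} \cite[Theorem 1.2]{CP}.
\item[{\rm (ii)}] For $m\geq 2$ and general $\rho$, the fiber $F_\rho$ is connected, except in two explicit families of strata \cite[Theorem 1.7]{CGPT}.
\item[{\rm (iii)}] The homeomorphism type of $F_\rho$ depends only on $\mu$ and on the partial sum vanishings of $\rho$. For fixed $m$ and $n$, its Betti numbers are bounded by a polynomial in the orders \cite[Theorems 1.3 and 1.9]{CMST}.
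\end{enumerate}
\end{thm}

Little else has been available for $m\geq 3$. In particular, Chen, Mullane, Salter, and Tahar \cite{CMST} single out the question of when $\pi_1(F_\rho)\to\pi_1(\cH)$ is injective.

In this paper we compare $F_\rho$ with the ambient stratum, for all orders and all residues. Set $N=m+n$. Then $\cH\cong M_{0,N}\times\CC^*$ is aspherical, and its fundamental group is isomorphic to the pure braid group $P_{N-1}$. There is one evident difference between $F_\rho$ and $\cH$: the residue at a simple pole winds around $0$ on $\cH$, but not on $F_\rho$. Let $k$ be the number of simple poles. We remove this difference by passing to the $\ZZ^k$-cover
$$ \hH=\{(\omega,(\xi_j)_{b_j=1})\in\cH\times\CC^k \mid e^{\xi_j}=\Res_{p_j}\omega\}. $$
Each component of $\hH$ is a $K(\Gamma,1)$, where
$$ \Gamma=\ker\big(\pi_1(\cH)\to\ZZ^k\big) $$
is the kernel of the winding numbers of the simple residues. If there is no simple pole, then $\hH=\cH$ and $\Gamma\cong P_{N-1}$. A choice of logarithms of the simple residues of $\rho$ embeds $F_\rho$ in $\hH$.

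Recall that a map is \emph{$d$-connected} if, for all base points, it is bijective on $\pi_q$ for $q<d$ and surjective on $\pi_d$. For $d<0$ there is no condition.

\begin{thm}
\label{thm:main}
For every $\mu$ and every $\rho\in U$, the inclusion $F_\rho\hookrightarrow\hH$ is $(m-S)$-connected.
\end{thm}

For general $\rho$ this is the full range of the classical Lefschetz hyperplane theorem, namely the dimension of $F_\rho$. For special $\rho$ the loss is only $S-1$, which can be much smaller than the number of independent partial sum vanishings. The bound does not involve the orders of the zeros and poles, and it cannot be replaced by $m-S+1$ for any value of $S$ (see Proposition~\ref{prop:sharp}). The theorem has the following consequences.

\begin{cor}
\label{cor:main}
Let $g$ be the greatest common divisor of all the $a_i$ and of those $b_j$ that are larger than one.
\begin{enumerate}
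\item[{\rm (i)}] Suppose $m\geq S+1$. Then $F_\rho$ has $g$ connected components if $k=2$, has two if $k\geq 3$ and $g$ is even, and is connected otherwise. The fundamental group of each component maps onto $\Gamma\subset\pi_1(\cH)$.
\item[{\rm (ii)}] Suppose $m\geq S+2$. Then the fundamental group of each component maps isomorphically onto $\Gamma$. No component is aspherical, unless $n=2$ and $k=1$, in which case $F_\rho\cong M_{0,N}$. If $\rho$ is general, the universal cover of each component is homotopy equivalent to a wedge of $(m-1)$-spheres.
\item[{\rm (iii)}] For $q<m-S$ we have $H^q(F_\rho;\ZZ)\cong H^q(\hH;\ZZ)$, independently of $\rho$. If $k\leq 1$, this group is free of Hodge type $(q,q)$, and its rank is the coefficient of $t^q$ in
$$ \prod_{l=k+1}^{N-2}(1+lt). $$
In that case every smooth projective compactification of $F_\rho$ has $h^{q,0}=0$ for $0<q<m-S$.
\end{enumerate}
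\end{cor}

For general $\rho$ the only remaining cohomology group is the middle one, and its rank is then determined by the Euler characteristic. Part (i) extends Theorem~\ref{thm:known} (ii) to special residues. Theorem~\ref{thm:main} also gives $F_\rho\neq\emptyset$ for $m\geq S$; the complete list of empty fibers is due to Gendron and Tahar \cite{GT1}. Our proofs do not use any of these earlier results.

The usual Lefschetz theorems give no information here, because $F_\rho$ is a fiber of a map and not an ample section. Since $\res$ is a submersion, all changes of topology happen at infinity, where the curve is pinched along a loop with vanishing period. We control these changes in three steps. First, we move only two residues $r_i$ and $r_j$ at a time. A formula for the derivative of $\res$ shows that the only obstruction is a pinch that separates $p_i$ from $p_j$. Second, near each such pinch we construct an exhaustion function that is strictly plurisuperharmonic, so that its critical points have large index. Simultaneous pinches separating $p_i$ from $p_j$ are nested, hence there are at most $S-1$ of them, and this is how $S$ enters. Third, the locus of $\rho$ with a given value of $S$ has codimension at least $S-1$, which compensates for the loss and lets us assemble the local statements.

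The Morse theory follows the method of Andreotti--Frankel and Goresky--MacPherson \cite{AF, GM}, and the use of bounded lifts of vector fields for nonproper maps is as in \cite{Ra}. Comparing a general fiber with an abelian cover of the total space is an idea that appears, for maps with isolated critical points, in \cite{DPS}.

Two special cases concern Hurwitz spaces. If all $b_j\geq 2$ and $\rho=\underline 0$, then $\omega$ is exact. So $F_{\underline 0}$ parameterizes rational functions, up to additive constants, with $n$ poles and $m$ further critical points of prescribed orders. Here $S=n$, and thus the fundamental group of this space is $P_{m+n-1}$ whenever $m\geq n+2$. If instead all poles are simple and $\rho$ is integral, then $\omega$ is a logarithmic derivative. A dense open subset of $F_\rho$ then parameterizes genus zero covers with two arbitrary labeled ramification profiles and $m$ further branch points whose monodromies are single cycles. In this case $S$ is at most the length of the shorter profile. For earlier connectedness results on such spaces see \cite{LO, Mu, LW}.

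In particular, the general tuple $\rho=(1,\ldots,1,1-n)$ gives, up to labeling and affine equivalence, the equicritical strata of polynomials introduced by Salter \cite{Sa1}. In that setting Salter described the image of the fundamental group as a framed braid group \cite{Sa2}, and Huxford and Salter showed that injectivity can fail for $m=2$ \cite{HS}.

Our result leaves open the topology of special fibers in degrees $m-S$ and higher. It is also natural to ask for analogues in positive genus and for higher order differentials. The functions that we use are specific to $\PP^1$.

The paper proceeds as follows. Section~\ref{sec:monomials} constructs the functions that detect pinches. Section~\ref{sec:lift} lifts deformations of the residues away from the pinches. Section~\ref{sec:nested} compares a special fiber with a nearby one. Section~\ref{sec:any} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and discusses sharpness.

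\section{Monomials}
\label{sec:monomials}

Denote the marked points by $x_1,\ldots,x_N$, where $x_j=p_j$ for $j\leq n$ and $x_{n+i}=z_i$. Let $w_\alpha={\rm ord}_{x_\alpha}\omega$. Represent points of $\PP^1$ by nonzero vectors in $\CC^2$, and write $[x,y]$ for the determinant. Then
\begin{equation}
\label{eqn:omega}
\omega=C\prod_{\alpha=1}^N[z,x_\alpha]^{w_\alpha}\,[dz,z]
\end{equation}
with $C\in\CC^*$. A \emph{monomial} is an expression
\begin{equation}
\label{eqn:monomial}
C^s\prod_{\alpha<\beta}[x_\alpha,x_\beta]^{\gamma_{\alpha\beta}},\quad\text{where}\quad \sum_{\beta\neq\alpha}\gamma_{\alpha\beta}=sw_\alpha\ \text{ for all }\alpha,
\end{equation}
with integer exponents $s$ and $\gamma_{\alpha\beta}=\gamma_{\beta\alpha}$. It is invariant under ${\rm SL}_2$ and under rescaling of the vectors $x_\alpha$, so it is a nowhere vanishing regular function on $\cH$.

Let $u_1,\ldots,u_L$ be the list consisting of all cross-ratios of the marked points and of the monomial
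$$ C\left(\frac{[x_1,x_2][x_1,x_3]}{[x_2,x_3]}\right)^{w_1+1}\prod_{\alpha\geq 2}[x_1,x_\alpha]^{w_\alpha}. $$
These functions embed $\cH\cong M_{0,N}\times\CC^*$ as a closed subvariety of $(\CC^*)^L$. Every monomial is a constant times a product of integer powers of the $u_l$. We give $\cH$ the complete Hermitian metric
$$ \|v\|^2=\sum_l|d\log u_l(v)|^2. $$
In this metric $d\log u$ is bounded for every monomial $u$. The function
$$ E=\log\sum_l\big(|u_l|^2+|u_l|^{-2}\big) $$
is positive, proper, and strictly plurisubharmonic.

Now let $I\sqcup I^c=\{1,\ldots,n\}$ with $b_I\geq 2$ and $b_{I^c}\geq 2$. Every partial sum vanishing of a tuple in $U$ has this property, since simple poles have nonzero residues. Call a pair $\{\alpha,\beta\}$ \emph{crossing} if one index lies in $I$ and the other in $I^c$. In particular, a pair that involves a zero is not crossing.

\begin{lem}
\label{lem:theta}
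There is a monomial $\theta_I$ such that, in each of the monomials $\theta_Iu_l^{\pm1}$, the exponent of $C$ and the exponents of all non-crossing pairs are positive.
\end{lem}

\begin{proof}
It suffices to solve the linear equations in \eqref{eqn:monomial} with $s=1$ and rational $\gamma_{\alpha\beta}$ that are positive on non-crossing pairs. A large multiple of such a solution gives $\theta_I$.

Take rational numbers $\eps>0$ and $0<\tau<1$, with $\eps$ small. Assign $\eps$ to each pair of zeros and to each non-crossing pair of poles. Assign to the pair $\{z_i,p_j\}$ the number $a_i-(m-1)\eps$, multiplied by $\tau/|I|$ if $j\in I$ and by $(1-\tau)/|I^c|$ if $j\in I^c$. The equations at the zeros then hold.

The equations at the poles prescribe the row and column sums of the $I\times I^c$ matrix of crossing exponents. Such a matrix exists as soon as the two totals agree, that is,
$$ b_I+a'\tau+|I|(|I|-1)\eps=b_{I^c}+a'(1-\tau)+|I^c|(|I^c|-1)\eps, $$
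where $a'=b_I+b_{I^c}-2-m(m-1)\eps$. For $\eps=0$ the solution is $\tau=(b_{I^c}-1)/(b_I+b_{I^c}-2)$, which lies in $(0,1)$. Hence the solution lies in $(0,1)$ for small $\eps>0$ as well.
\end{proof}

Define two smooth functions on $\cH$ by
\begin{equation}
\label{eqn:h}
h_I=-\log\Big(|\theta_I|^2e^E+\sum_\kappa|\kappa|^2\Big)\quad\text{and}\quad B_I=-4\log|\theta_I|-E,
\end{equation}
where $\kappa$ runs over the cross-ratios
\begin{equation}
\label{eqn:kappa}
\kappa=\frac{[p_i,p_{i'}][p_j,p_{j'}]}{[p_i,p_j][p_{i'},p_{j'}]}\quad\text{with}\quad i\neq i'\in I,\quad j\neq j'\in I^c.
\end{equation}
The last sum is empty if $|I|=1$ or $|I^c|=1$. Informally, $h_I$ is large when $\omega$ is small on a neck that separates the poles in $I$ from those in $I^c$.

\begin{lem}
\label{lem:h}
\begin{enumerate}
\item[{\rm (i)}] The function $h_I$ is plurisuperharmonic and has bounded gradient.
\item[{\rm (ii)}] The function $B_I$ is strictly plurisuperharmonic, and $B_I\geq E$ wherever $h_I\geq 0$.
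\item[{\rm (iii)}] If the four sets $I\cap J$, $I\setminus J$, $J\setminus I$, and $I^c\cap J^c$ are nonempty, then $h_I$ and $h_J$ are never both positive.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $e^{-h_I}$ is the sum of the squared absolute values of the monomials $\theta_Iu_l^{\pm1}$ and $\kappa$. For (ii), note that $\log|\theta_I|$ is pluriharmonic, and that $h_I\geq 0$ implies $-2\log|\theta_I|\geq E$. For (iii), take $i,i',j,j'$ from the four sets in the order listed. Then the cross-ratio \eqref{eqn:kappa} occurs in $h_I$, and its inverse occurs in $h_J$.
\end{proof}

\section{Varying two residues}
\label{sec:lift}

In this section we lift deformations of the residues to bounded vector fields on $\cH$. For $c\in\CC^n$ set $\ell_c=\sum_jc_j\Res_{p_j}$. Let $\eta_\alpha$ be the differential on $\PP^1$ whose only poles are simple poles at $x_\alpha$ and $x_N$, with residues $1$ and $-1$. Write $\gamma^l_{\alpha\beta}$ for the exponents of $u_l$. We first express $d\ell_c$ as a quadratic differential.

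\begin{lem}
\label{lem:derivative}
Suppose that $d\ell_c=\sum_lt_l\,d\log u_l$ at a point $\omega\in\cH$, and set $\tau_{\alpha\beta}=\sum_lt_l\gamma^l_{\alpha\beta}$. Then there is a rational function $f$ on $\PP^1$ with $f(p_j)=c_j$ for all $j$ and
\begin{equation}
\label{eqn:derivative}
\omega\cdot df=-\sum_{\alpha<\beta<N}\tau_{\alpha\beta}\,\eta_\alpha\eta_\beta.
\end{equation}
\end{lem}

\begin{proof}
Place the zero $x_N$ at $\infty$, and let all indices $\alpha,\beta$ be less than $N$. Then $\omega=\varphi\,dz$ with $\varphi=\pm C\prod_\alpha(z-x_\alpha)^{w_\alpha}$. Let $\varphi_j$ be the principal part of $\varphi$ at $p_j$, and put
$$ \psi=\sum_jc_j\varphi_j,\qquad f=\psi/\varphi. $$
Set $c_\alpha=0$ if $x_\alpha$ is a zero. Then $\psi_\alpha=\psi-c_\alpha\varphi$ is holomorphic at $x_\alpha$ for every $\alpha$. In particular $f(p_j)=c_j$.

The function $\varphi f'=\psi'-\psi\varphi'/\varphi$ vanishes at $\infty$, and it also equals $\psi_\alpha'-\psi_\alpha\varphi'/\varphi$ for each $\alpha$. Therefore
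$$ \varphi f'=-\sum_\alpha\frac{w_\alpha\psi_\alpha(x_\alpha)}{z-x_\alpha}. $$
Next regard $\ell_c$ as a function of $C$ and the $x_\alpha$, and differentiate the contour integrals that define it:
$$ \frac{\partial\ell_c}{\partial x_\alpha}=-w_\alpha\sum_\beta\Res_{x_\beta}\frac{c_\beta\varphi\,dz}{z-x_\alpha}=-w_\alpha\sum_\beta\Res_{x_\beta}\frac{(\psi-\psi_\beta)\,dz}{z-x_\alpha}=w_\alpha\psi_\alpha(x_\alpha). $$
The last step uses that $\psi\,dz/(z-x_\alpha)$ is regular at $\infty$. By hypothesis this derivative equals $\sum_{\beta\neq\alpha}\tau_{\alpha\beta}/(x_\alpha-x_\beta)$. Substituting gives
$$ \varphi f'=-\sum_{\alpha<\beta}\frac{\tau_{\alpha\beta}}{(z-x_\alpha)(z-x_\beta)}, $$
which is \eqref{eqn:derivative}.
\end{proof}

If $d\ell_c=0$, then $f$ is constant, so all $c_j$ are equal. This recovers the fact that $\res$ is a submersion.

Fix $\rho\in U$ and two indices $i\neq j$. Let $\sigma=e_i-e_j\in\CC^n$, and let
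\begin{equation}
\label{eqn:cI}
\cI=\{I\subset\{1,\ldots,n\}\mid i\in I,\ j\notin I,\ r_I=0\}
\end{equation}
be the set of partial sum vanishings of $\rho$ that separate $i$ from $j$.

\begin{prop}
\label{prop:lift}
For every $T>0$ there is $\eps>0$ such that, on the open set
$$ \Omega_\eps=\{\omega\in\cH\mid \|\res\omega-\rho\|<\eps,\ h_I(\omega)<T\text{ for all }I\in\cI\}, $$
the constant vector field $\sigma$ has a smooth lift $v$ with $\|v\|\leq 1/\eps$.
\end{prop}

\begin{proof}
It suffices to find $\eps$ such that $\|d\ell_c\|\geq\eps|c_i-c_j|$ on $\Omega_\eps$ for all $c$. Indeed, let $v$ be the lift of $\sigma$ orthogonal to the fibers. At each point the Hermitian product with $v$ is a form $d\ell_c$, and then $\|v\|^2=c_i-c_j\leq\|v\|/\eps$.

Suppose there is no such $\eps$. We may rescale $c$ and add a constant to all its entries. So for every $\eps>0$ there are $\omega\in\Omega_\eps$, a vector $c$ with $c_i=0$ and $c_j=1$, and numbers $t_l$ of modulus less than $\eps$ such that $d\ell_c=\sum_lt_l\,d\log u_l$ at $\omega$. These conditions are semialgebraic. By curve selection \cite[Chapter 2]{BCR}, we can choose the data for small $\eps$ to be given by convergent Puiseux series in $\eps$, possibly with poles.

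Let $K$ be the algebraically closed field of such series. In the rest of the proof $|\cdot|$ denotes the nonarchimedean absolute value $e^{-{\rm ord}_\eps}$ on $K$. Thus $|y|<1$ means that $y\to 0$ as $\eps\to 0$. We obtain $\omega$ and $f$ over $K$ satisfying \eqref{eqn:derivative}, with
$$ \tau:=\max|\tau_{\alpha\beta}|<1\quad\text{and}\quad|\Res_{p_l}\omega-r_l|<1\ \text{ for all }l. $$

Choose a coordinate $z$ over $K$ with $p_i=0$ and $p_j=\infty$. For $R>0$, let $|\cdot|_R$ be the Gauss norm on $K(z)$, which is multiplicative and satisfies $|z-x|_R=\max(R,|x|)$. For a differential put $|\varphi\,dz/z|_R=|\varphi|_R$. If $\eta=\varphi\,dz/z$ has no pole of absolute value $R$, then
\begin{equation}
\label{eqn:cauchy}
\Big|\sum_{|x|<R}\Res_x\eta\Big|\leq|\eta|_R,
\end{equation}
because the sum is the constant term of the Laurent expansion of $\varphi$ on $|z|=R$. Since $|\eta_\alpha|_R\leq 1$, equation \eqref{eqn:derivative} gives
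\begin{equation}
\label{eqn:product}
|\omega|_R\,|df|_R\leq\tau\quad\text{for all }R.
\end{equation}

We have $f(0)=0$ and $f(\infty)=1$. Hence the continuous function $R\mapsto|f|_R$ tends to $0$ as $R\to 0$ and equals $1$ for large $R$. Away from finitely many radii it is locally a constant times $R^\nu$, where $\nu$ is the number of zeros minus the number of poles of $f$ in $|z|<R$. So there is an open interval of such radii on which $\nu\neq 0$ and $|f|_R>\tau$. Choose $R\in|K^*|$ in this interval, different from all $|x_\alpha|$. Applying \eqref{eqn:cauchy} to $df/f$ gives $|df/f|_R\geq|\nu|=1$. Therefore $|df|_R>\tau$, and \eqref{eqn:product} yields $|\omega|_R<1$.

Rescale $z$ so that $R=1$, and let $I=\{l\mid|p_l|<1\}$. Then $i\in I$ and $j\notin I$. Applying \eqref{eqn:cauchy} to $\omega$ gives $|r_I|<1$. Since $r_I$ is a constant, it vanishes, and so $I\in\cI$.

Represent $x_\alpha$ by the vector $(x_\alpha,1)$ if $|x_\alpha|<1$, and by $(1,1/x_\alpha)$ otherwise. In \eqref{eqn:omega} we then have $|C|=|\omega|_1<1$. Moreover $|[x_\alpha,x_\beta]|\leq 1$, with equality exactly when the two points lie on opposite sides of $|z|=1$. By Lemma~\ref{lem:theta} and \eqref{eqn:kappa}, all the monomials $\theta_Iu_l^{\pm1}$ and $\kappa$ have absolute value less than one. Thus $h_I\to\infty$ as $\eps\to 0$, which contradicts $h_I<T$.
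\end{proof}

Let $U^\circ\subset U$ be the set of general tuples. For $\rho\in U^\circ$ the set $\cI$ is empty for all $i$ and $j$. Hence every constant vector field has a bounded lift over a neighborhood of $\rho$. Since the metric is complete, the flows of these lifts show that $\res$ is a fiber bundle over $U^\circ$.

\section{Nested partial sum vanishings}
\label{sec:nested}

In this section we compare $F_\rho$ with a nearby fiber. Keep $\rho$, $i$, $j$, $\sigma$, and $\cI$ as in \eqref{eqn:cI}, and let $S=S(\rho)$.

By Lemma~\ref{lem:h} (iii), the sets $I\in\cI$ for which $h_I$ is positive at a given point form a chain. A chain of $q$ partial sum vanishings divides the residues into $q+1$ zero-sum parts. Therefore
\begin{equation}
\label{eqn:chain}
\#\{I\in\cI\mid h_I(\omega)>0\}\leq S-1\quad\text{for every }\omega\in\cH.
\end{equation}
We use this bound to show that removing the pinched region does not affect low homotopy groups.

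\begin{prop}
\label{prop:morse}
Let $F$ be any fiber of $\res$ and let $T>0$. Then the inclusion of
$$ F^T=\{\omega\in F\mid h_I(\omega)<T\text{ for all }I\in\cI\} $$
in $F$ is $(m-S)$-connected.
\end{prop}

\begin{proof}
We may assume $m\geq S$. Choose a smooth projective compactification $\overline F$ with simple normal crossing boundary, on which all monomials that occur in the $h_I$ extend to morphisms to $\PP^1$. Each $h_I$ then extends to a continuous map $\overline F\to[-\infty,\infty]$ that is smooth where it is finite.

By Sard's theorem, almost every tuple of positive numbers $(T_I)_{I\in\cI}$ has the following property: for every $\cJ\subset\cI$, the tuple $(T_I)_{I\in\cJ}$ is a regular value of $(h_I)_{I\in\cJ}$ on $F$ and on each boundary stratum. The set $F^T$ is an increasing union of open sets $\{h_I<T_I\text{ for all }I\in\cI\}$ for such tuples, so it suffices to treat one of these sets. We impose its inequalities one at a time. Let $\cJ\subset\cI$ and $I\in\cI\setminus\cJ$, and put
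$$ Y=\{\omega\in F\mid h_J<T_J\text{ for all }J\in\cJ\},\qquad W=Y\cap\{h_I\geq T_I\}. $$
Then $W$ is a manifold with boundary $\partial W=Y\cap\{h_I=T_I\}$. It is enough to show that, up to homotopy, $W$ is obtained from $\partial W$ by attaching cells of dimension at least $m-S+1$.

For $J\in\cJ$ choose a smooth nondecreasing function $\chi_J\colon(-\infty,T_J)\to[0,\infty)$ that vanishes on $(-\infty,T_J/2]$ and tends to $\infty$ at $T_J$. For $\delta>0$ define on $W$ the functions
$$ B=B_I+\sum_{J\in\cJ}\chi_J(h_J),\qquad G=h_I+\delta B. $$
By Lemma~\ref{lem:h} (ii), the function $G$ is positive and proper on $W$.

We first bound its Levi form. Since $h_J$ is plurisuperharmonic and $\chi_J'\geq 0$, the Levi form of $\chi_J(h_J)$ is negative semidefinite on $\ker\partial h_J$. It vanishes unless $h_J>0$. As $h_I>0$ on $W$, the bound \eqref{eqn:chain} allows at most $S-2$ such $J$ at each point. Hence the Levi form of $G$ is everywhere negative definite on a complex subspace of dimension at least
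\begin{equation}
\label{eqn:index}
(m-1)-(S-2)=m-S+1.
\end{equation}

Next we examine $G$ along $\partial W$, which need not be compact. It is contained in the compact subset of $\overline F$ where $h_I=T_I$ and $h_J\leq T_J$ for all $J\in\cJ$. Let $y$ be a point of this subset. By the choice of the thresholds, there is a smooth vector field $v$ near $y$, tangent to all boundary divisors, with $v(h_I)=1$ and with $v(h_J)=0$ for those $J\in\cJ$ that satisfy $h_J(y)=T_J$. For each monomial $u$, the form $d\log u$ has logarithmic poles, so $d\log u(v)$ is bounded near $y$. For the remaining $J$, the function $\chi_J'(h_J)$ is bounded near $y$. It follows that $v(B)$ is bounded near $y$.

By compactness we can choose $\delta$ so small that at every point of $\partial W$ some tangent vector increases both $h_I$ and $G$. After a small perturbation in the strong $C^2$ topology, $G$ is a Morse function with all of the above properties. A partition of unity gives a gradient-like vector field for $G$ that points into $W$ along $\partial W$. Its downward flow can leave $W$ only by crossing $\partial W$ transversally. Therefore, as $t$ increases, the homotopy type of $\partial W\cup\{G\leq t\}$ changes by attaching one cell for each critical point, of dimension equal to its index.

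Finally, if the Levi form at a nondegenerate critical point is negative definite on a complex subspace of dimension $d$, then the index is at least $d$. Indeed, the Hessian satisfies ${\rm Hess}(v)+{\rm Hess}(\sqrt{-1}\,v)<0$ for all $v\neq 0$ in that subspace, so it cannot be nonnegative on a real subspace of it of dimension larger than $d$. By \eqref{eqn:index} all cells have dimension at least $m-S+1$.
\end{proof}

We will use Verdier's generic triviality theorem \cite[Corollaire 5.1]{V}: a morphism of complex algebraic varieties is a topological fiber bundle over a dense Zariski open subset of the target.

\begin{prop}
\label{prop:specialize}
Let $\delta>0$ be sufficiently small, let $\rho'=\rho+\delta\sigma$, and let $Y=\res^{-1}(\rho+[0,\delta]\sigma)$. Then $F_{\rho'}\hookrightarrow Y$ is a homotopy equivalence, and $F_\rho\hookrightarrow Y$ is $(m-S)$-connected.
\end{prop}

\begin{proof}
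By generic triviality over the line $\rho+\CC\sigma$, the map $\res$ is a fiber bundle over $\rho+(0,\delta]\sigma$ for small $\delta$. Since $\res$ is a submersion, $Y$ is a manifold with boundary $F_\rho\sqcup F_{\rho'}$. Removing $F_\rho$ does not change its homotopy type, and the first claim follows.

Apply Proposition~\ref{prop:lift} with $T=5$ to obtain a bounded lift $v$ of $\sigma$. The metric is complete and the $h_I$ have bounded gradients. Hence, for small $\delta$, the flow of $v$ from $F_\rho^3$ and the flow of $-v$ from $F_{\rho'}^3$ exist for time $\delta$ and change each $h_I$ by less than one. They give maps
$$ F_{\rho'}^1\longrightarrow F_\rho^2\longrightarrow F_{\rho'}^3\longrightarrow F_\rho^4. $$
The composite of any two consecutive maps is the inclusion, and each map is homotopic in $Y$ to the inclusion of its source.

Put $d=m-S$. By Proposition~\ref{prop:morse} and the first claim, the inclusions $F_\rho^T\to F_\rho$ and $F_{\rho'}^T\to Y$ are $d$-connected. Since $F_{\rho'}^1\to Y$ factors through $F_\rho^2$ up to homotopy, the map $F_\rho^2\to Y$ is surjective on $\pi_q$ for $q\leq d$. Since $F_\rho^2\to F_\rho$ factors through $F_{\rho'}^3$, the map $F_\rho^2\to F_{\rho'}^3$ is injective on $\pi_q$ for $q<d$, and hence so is $F_\rho^2\to Y$. Here one treats $q=0$ first, which shows for $d\geq 1$ that base points in all components are accounted for. Thus $F_\rho^2\to Y$ is $d$-connected, and therefore so is $F_\rho\to Y$.
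\end{proof}

We call the passage from $\rho$ to $\rho'$ an \emph{elementary move}, and the resulting map $F_\rho\to Y\simeq F_{\rho'}$ its \emph{specialization map}. For small $\delta$, the partial sum vanishings of $\rho'$ are exactly those of $\rho$ that do not separate $i$ from $j$. In particular $S(\rho')\leq S(\rho)$.

Using the pairs $(1,n),\ldots,(n-1,n)$ in turn, we reach a general tuple within any given neighborhood of $\rho$. Each specialization map along the way is $(m-S(\rho))$-connected, and hence so is their composite.

\section{Arbitrary residues}
\label{sec:any}

In this section we assemble the local statements. Let $\hU\to U$ be the $\ZZ^k$-cover given by the logarithms of the simple residues. We claim that
\begin{equation}
\label{eqn:base}
\pi_q(\hU)\ \text{ is trivial for }\ 0\leq q\leq m-1.
\end{equation}
If $k<n$, then $U\cong(\CC^*)^k\times\CC^{n-1-k}$ and $\hU$ is contractible. If $k=n$, then $U$ is the product of $\CC^*$ with the complement of $n$ hyperplanes in general position in $\PP^{n-2}$. By Hattori's theorem \cite{Ha}, this complement is homotopy equivalent to the $(n-2)$-skeleton of the torus $(S^1)^{n-1}$. So its universal abelian cover, and with it $\hU$, is $(n-3)$-connected. Since $n-2=a_1+\cdots+a_m\geq m$, the claim follows.

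Let $X$ be the universal cover of one component of $\hH$. It is contractible, and $\res$ lifts to a submersion $X\to\hU$. Write $X_V$ for the preimage of $V\subset\hU$ and $X_\rho$ for the fiber over $\rho\in\hU$. The notions of general tuple, $S(\rho)$, and elementary move lift to $\hU$. Connectivity of maps is preserved by pulling back covering spaces, so the results of Section~\ref{sec:nested} hold for the fibers $X_\rho$.

For a connected open set $V\subset\hU$, let $\Phi_V$ be the homotopy fiber of $X_V\to V$. Assume for now that $m\geq 2$. Call $V$ \emph{good} if, for general $\rho\in V$, the natural map $X_\rho\to\Phi_V$ is bijective on $\pi_q$ for all $q\leq m-2$. This does not depend on $\rho$, because the general points of $V$ form a connected set over which $X$ is a fiber bundle. We will show that $\hU$ is good. First we check that goodness is a local property.

\begin{lem}
\label{lem:glue}
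If a connected open set $V$ has a basis $\mathcal B$ of good contractible open sets, then $V$ is good.
\end{lem}

\begin{proof}
Order $\mathcal B$ by inclusion. The members that contain a given point form a cofiltered poset. Hence $X_V\simeq\hocolim_{D\in\mathcal B}X_D$ and $V\simeq\hocolim_{D\in\mathcal B}{\rm pt}$, by the Seifert--van Kampen theorem in the form \cite[Theorem A.3.1]{Lu}.

Let $P$ be a functorial Postnikov truncation that kills the homotopy groups above degree $m-2$. For $D\in\mathcal B$ we have $\Phi_D\simeq X_D$. By goodness, $PX_D\to PX_{D'}$ is a weak equivalence whenever $D\subset D'$. For a diagram of weak equivalences, each term is the homotopy fiber of the projection from the homotopy colimit to the nerve (see the lemma in the proof of Theorem B in \cite[\S 1]{Q}). Thus $\hocolim PX_D$ has homotopy fiber $PX_D$ over $V$.

The maps $X_D\to PX_D$ are $(m-1)$-connected. Hence so is $X_V\to\hocolim PX_D$, and so is the induced map $\Phi_V\to PX_D$ of homotopy fibers. In the sequence $X_D\to\Phi_V\to PX_D$, the second map and the composite are bijective on $\pi_q$ for $q\leq m-2$. So the same holds for the first map, and $V$ is good.
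\end{proof}

Next we extend goodness across special residues. This is where codimension compensates for the loss in Proposition~\ref{prop:specialize}.

\begin{lem}
\label{lem:extend}
Let $D=D_1\times D_2\subset\hU$ be a product of two balls in a holomorphic chart, with $\dim_{\CC}D_2=e\geq 1$, and let $Z=D_1\times\{0\}$. Suppose that $X$ is a fiber bundle over $Z$, that $S(\rho)\leq e+1$ for $\rho\in Z$, and that $D\setminus Z$ is good. Then $D$ is good.
\end{lem}

\begin{proof}
Let $\Sigma$ be the sphere of dimension $2e-1$, and let $D'=D_1\times[0,1)\times\Sigma$ be the real oriented blowup of $D$ along $Z$. Since $X\to\hU$ is a submersion, $X'=X_D\times_DD'$ is the real oriented blowup of $X_D$ along $X_Z$. Its interior is $X_{D\setminus Z}$ and its boundary is $X_Z\times\Sigma$. Hence the homotopy fiber of $X'\to\Sigma$ is $\Phi=\Phi_{D\setminus Z}$. Fix $\rho\in Z$. Since $X_Z\simeq X_\rho$, the space $X_D$ is the homotopy pushout of
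\begin{equation}
\label{eqn:pushout}
X'\longleftarrow X_\rho\times\Sigma\longrightarrow X_\rho.
\end{equation}

The left map lies over $\Sigma$, so it induces a map $\iota\colon X_\rho\to\Phi$ of homotopy fibers. We claim that $\iota$ is $(m-1-e)$-connected. Some vector $\sigma=e_i-e_j$ is not tangent to $Z$ at $\rho$. The segment of the corresponding elementary move lifts to $D'$ and ends at a point $\rho'\in D\setminus Z$. Therefore $\iota$ is homotopic to the specialization map $X_\rho\to X_{\rho'}$ followed by $X_{\rho'}\to\Phi$. Continue with elementary moves inside $D\setminus Z$ until a general point is reached. This writes $\iota$ as an $(m-S(\rho))$-connected map to a general fiber, followed by a map that is $(m-2)$-connected by goodness. Both numbers are at least $m-1-e$, which proves the claim.

We may thus assume that $\Phi$ is obtained from $X_\rho$ by attaching cells of dimension at least $m-e$. Write $\Sigma$ as the union of a point and one cell, replace $X'\to\Sigma$ by a fibration, and trivialize it over that cell. Up to homotopy, $X'$ is then obtained from
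$$ \Phi\cup_{X_\rho}(X_\rho\times\Sigma) $$
by attaching the products of the cells of $(\Phi,X_\rho)$ with a cell of dimension $2e-1$. These products have dimension at least $m+e-1\geq m$.

Now form the pushout \eqref{eqn:pushout}. It turns the displayed space into $\Phi$ and turns $X'$ into $X_D$. So $X_D$ is obtained from $\Phi$ by attaching cells of dimension at least $m$, and $\Phi\to X_D\simeq\Phi_D$ is bijective on $\pi_q$ for $q\leq m-2$. Since $D\setminus Z$ is good, so is $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The chosen logarithms make $\rho$ a point of $\hU$. Since $X$ is contractible, $X_\rho$ is the homotopy fiber of $F_\rho\to\hH$ over the component covered by $X$. That component is arbitrary, so it suffices to prove that $X_\rho$ is $(m-S-1)$-connected. By Section~\ref{sec:nested}, there is an $(m-S)$-connected map from $X_\rho$ to a general fiber. We may therefore assume that $\rho$ is general.

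General fibers are nonempty, because $X\to\hU$ is a submersion and is a fiber bundle over the dense connected set of general points. This settles the case $m=1$, so let $m\geq 2$.

By repeated use of generic triviality, there are Zariski open sets
$$ U^\circ=U_0\subset U_1\subset\cdots\subset U_M=U $$
such that each $Z_l=U_l\setminus U_{l-1}$ is smooth and irreducible, $\res$ is a fiber bundle over $Z_l$, and all points of $Z_l$ satisfy the same partial sum vanishings. A partition into $s$ zero-sum parts imposes $s-1$ independent linear conditions. Hence $S\leq{\rm codim}\,Z_l+1$ on $Z_l$.

Let $\hU_l$ be the preimage of $U_l$ in $\hU$. We show by induction on $l$ that every connected open subset of $\hU_l$ is good. For $l=0$ this holds because $X$ is a fiber bundle over $\hU_0$. Suppose it holds for $l-1$. By Lemma~\ref{lem:extend}, every point over $Z_l$ has arbitrarily small good contractible neighborhoods in $\hU_l$. The same is true for points of $\hU_{l-1}$, and Lemma~\ref{lem:glue} completes the induction.

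Thus $\hU$ is good. Since $X$ is contractible, $\Phi_{\hU}$ is homotopy equivalent to the loop space of $\hU$, which is $(m-2)$-connected by \eqref{eqn:base}. Therefore $X_\rho$ is $(m-2)$-connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), Theorem~\ref{thm:main} shows that $F_\rho\to\hH$ is bijective on components and surjective on fundamental groups. It remains to compute the cokernel of $H_1(\cH;\ZZ)\to\ZZ^k$, and we may assume $k\geq 1$.

Place $x_N$ at $\infty$. Then $H_1(\cH;\ZZ)$ is generated by the rotation of $C$ and by the loops in which one finite marked point encircles another. At a simple pole,
$$ \Res_{p_j}\omega=\pm C\prod_{\alpha\neq j,N}(p_j-x_\alpha)^{w_\alpha}. $$
Hence the image in $\ZZ^k$ is generated by $(1,\ldots,1)$, by $e_j+e_{j'}$ for $j\neq j'$, and by $w_\alpha e_j$ for the finite marked points $x_\alpha$ that are not simple poles. The cokernel is therefore cyclic. Its order is the greatest common divisor of $k-2$, of these $w_\alpha$, and, if $k\geq 3$, of $2$. The orders of all marked points other than simple poles add up to $k-2$. So the order of the cokernel is $1$ for $k=1$, is $g$ for $k=2$, and is $\gcd(g,2)$ for $k\geq 3$.

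For (ii), the statement on fundamental groups is immediate from Theorem~\ref{thm:main}. Since $F_\rho$ is smooth and affine, it is homotopy equivalent to a CW complex of dimension at most $m-1$ \cite{AF}. For general $\rho$ the universal cover of each component is also $(m-2)$-connected, so it is homotopy equivalent to a wedge of $(m-1)$-spheres. If $n=2$ and $k=1$, fixing the residues only fixes the scale of $\omega$, and $F_\rho\cong M_{0,N}$.

To rule out asphericity in the other cases, it suffices to find a subgroup $\ZZ^m\subset\Gamma$. If $n=2$ and $k=0$, then $\Gamma\cong P_{m+1}$ contains one. Let $n\geq 3$, and choose a disc $\Delta\subset\CC$ that contains all zeros and no pole. Braiding the zeros inside $\Delta$, with $C$ and the poles fixed, does not wind the simple residues. This gives a subgroup $P_m\subset\Gamma$.

Take two curves in the complement of $\Delta$ and the poles that intersect essentially. Lift their Dehn twists to $\pi_1(\cH)=\pi_1(M_{0,N})\times\ZZ$ and form the commutator. It lies in $\Gamma$ and commutes with $P_m$. The map to $\pi_1(M_{0,n+1})$ that forgets all zeros but one kills $P_m$ and sends the commutator to an element of infinite order. Hence $\Gamma$ contains $P_m\times\ZZ$, which contains $\ZZ^m$.

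For (iii), the first statement follows from Theorem~\ref{thm:main}. We have $\hH=\cH\cong M_{0,N}\times\CC^*$ for $k=0$, and $\hH\cong M_{0,N}\times\CC$ for $k=1$. The cohomology of $M_{0,N}$ is free, is generated by logarithmic one-forms, and has Poincar\'e polynomial $\prod_{l=2}^{N-2}(1+lt)$ \cite{Ar}. The maps from $F_\rho$ to $\cH$ and to $M_{0,N}$ are algebraic, so the claims on rank and Hodge type follow. Holomorphic $q$-forms on a smooth projective compactification inject into $H^q(F_\rho;\CC)$ with weight $q$. They therefore vanish for $0<q<m-S$.
\end{proof}

We end by showing that the bound in Theorem~\ref{thm:main} cannot be raised for any value of $S$.

\begin{prop}
\label{prop:sharp}
The inclusion $F_\rho\hookrightarrow\hH$ is not $(m-S+1)$-connected in the following cases:
\begin{enumerate}
\item[{\rm (i)}] $k=0$ and $\rho$ is general, so that $S=1$;
\item[{\rm (ii)}] $k=0$, $n=2$, $m\geq 2$, and $\rho=\underline 0$, so that $S=2$;
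\item[{\rm (iii)}] $\mu=(n,1,\ldots,1,-2,\ldots,-2)$ with $n\geq 2$ double poles and $\rho=\underline 0$, so that $S=n$.
\end{enumerate}
\end{prop}

\begin{proof}
A $d$-connected map is injective on $H^d$. In case (i) we have $H^m(\cH)\neq 0$, while $H^m(F_\rho)=0$. In case (ii) the nonzero subgroup $H^{m-1}(M_{0,m+2})\subset H^{m-1}(\cH)$ restricts to zero on $F_{\underline 0}$, because $F_{\underline 0}/\CC^*$ is affine of dimension $m-2$.

In case (iii) we have $m=n-1$, so $m-S+1=0$, and it suffices to show that $F_{\underline 0}$ is empty. A differential in it would have a primitive of degree $n$ with local degree $n+1$ at $z_1$, which is impossible.
\end{proof}

\end{document}
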